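\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wS}{\widehat{S}}
\newcommand{\tw}[1]{{}^{#1}\!}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}

\begin{document}
\title{Groups with solvable minimal coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{minimal covering} of a group is a finite family of proper subgroups, as few as
possible, whose union is the group. We classify the non-solvable groups that have a
minimal covering by solvable subgroups. Modulo its solvable radical, such a group is
$PSL(3,3)$ or belongs to an explicit list of cyclic extensions of $PSL(2,q)$ and of the
Suzuki groups, and every group on the list occurs. We deduce the corresponding result
for supersolvable subgroups, and recover the theorem that a group with a nilpotent
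minimal covering is solvable.
\end{abstract}

\section{Introduction}

A finite family of proper subgroups of a group $G$ is a \emph{covering} if every element
of $G$ lies in one of its members. The least size of a covering is the \emph{covering
number} $\sigma(G)$, and the coverings of that size are called \emph{minimal}. For solvable
groups $\sigma(G)$ was determined by M.~J.~Tomkinson (\cite{Tom}), who confirmed a
conjecture of J.~H.~E.~Cohn (\cite{Cohn}). Beyond solvable groups it has been studied
family by family (see for example \cite{BFS}, \cite{Lucido}, \cite{Maroti} and
\cite{Holmes}), and \cite{GKS} contains many further values.

Our subject is the influence that the members of a minimal covering have on the whole
group. Call a covering \emph{solvable}, \emph{supersolvable} or \emph{nilpotent} if all
its members are so. R.~Bryce and L.~Serena described the groups with a minimal covering
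by abelian subgroups in \cite{BS2001}. In \cite{BS2008} they conjectured that a nilpotent
minimal covering forces solvability, and reduced the conjecture to almost simple groups.
The proof was completed by R.~D.~Blyth, F.~Fumagalli and M.~Morigi (\cite{BFM}).

A solvable minimal covering does not force solvability: the minimal coverings found for
most of the groups $PSL(2,q)$ in \cite{BFS}, and for the Suzuki groups in \cite{Lucido},
are solvable. The general problem behind the results above is therefore to find all the
non-solvable groups with such a covering. Our main result solves it for almost simple groups.

\begin{thm}\label{main}
A finite almost simple group $G$ has a solvable minimal covering if and only if it is
isomorphic to one of the following groups, where $q=q_0^m$ with $m$ odd and $\varphi$ is a
field automorphism of order $m$:
\begin{enumerate}
\item[(a)] $PSL(2,q)\langle\varphi\rangle$ or $PGL(2,q)\langle\varphi\rangle$, with
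$q_0\ge 4$, other than $PSL(2,9)$;
\item[(b)] $\tw2B_2(q)\langle\varphi\rangle$, where either $m=1$, or $q_0\ge 32$ and $3\nmid m$;
\item[(c)] $PSL(3,3)$.
\end{enumerate}
\end{thm}

The case of an arbitrary group, finite or not, reduces to this one.

\begin{thm}\label{general}
A non-solvable group $G$ has a solvable minimal covering if and only if it has a solvable
normal subgroup $R$ such that $G/R$ is listed in Theorem \ref{main} and
$\sigma(G/R)=\sigma(G)$.
\end{thm}

In particular, a finite group with a solvable minimal covering has at most one non-abelian
composition factor. Questions about narrower classes of coverings now become a matter of
inspecting the list. We carry this out for supersolvable coverings.

\begin{thm}\label{super}
If a non-solvable group $G$ has a supersolvable minimal covering, then in
Theorem~\ref{general} the group $G/R$ is $PSL(2,p)$ with $p\ge 11$ or $PGL(2,p)$ with
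$p\ge5$, where $p$ is a prime. Each of these groups has a minimal covering by metacyclic
subgroups, and none has a nilpotent minimal covering.
\end{thm}

Thus Theorem \ref{super} contains the theorem of \cite{BFM}, which we do not use.

The proof of Theorem \ref{main} relies on the classification of finite simple groups and on
published lists of maximal subgroups. In \cite{BFM} the decisive fact is that a nilpotent
subgroup containing a regular unipotent element normalizes a single Sylow subgroup. This
fails for solvable subgroups. We replace it with an averaging inequality
(Lemma \ref{average}), which we apply mostly to semisimple elements whose solvable
overgroups are controlled by Lemma \ref{good}. The inequality is not enough for $J_1$,
$\tw3D_4(2)$, $PSU(3,q)$, $\tw2G_2(q)$ and a few extensions; in those groups we show that
every solvable covering can be shortened. For the extensions of $PSL(2,q)$ and
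$\tw2B_2(q)$ we use Shintani descent, as is done for generation problems in \cite{BG}, and
a weighted count in the spirit of \cite{Maroti}.

We write $PSL(n,q)$, $PSU(n,q)$, $PSp(2n,q)$ and $P\Omega^{\pm}(2n,q)$ for the classical
groups, the unitary group being defined over $\F_{q^2}$, and we follow \cite{Atlas} for
group structures. The defining characteristic is always $p$. By $\Phi_e^*(q)$ we mean the
largest divisor of $q^e-1$ that is coprime to $q^i-1$ for $0<i<e$; its prime divisors are
congruent to $1$ modulo $e$. A \emph{torus} of $PGL(2,q)$ is a cyclic subgroup of order
$q-1$ (\emph{split}) or $q+1$ (\emph{non-split}). We use freely Dickson's theorem that a
solvable subgroup of $PGL(2,q)$, $q\ge4$, fixes a point of the projective line, normalizes
a torus, or is $A_4$ or $S_4$.

\section{Proofs of Theorems \ref{main} and \ref{general}}

In a minimal covering one cannot exchange some of the members for a smaller number of
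proper subgroups and still have a covering. The simplest instance, which is also the
starting point of \cite{BFM}, is that
\begin{equation}\label{one}
\text{\emph{a proper subgroup contains at most one member of a minimal covering.}}
\end{equation}
Whenever a finite non-solvable group has a solvable minimal covering, we enlarge the
members so that they are maximal solvable subgroups.

\begin{pro}\label{reduction}
Let $\mathcal A$ be a solvable minimal covering of a non-solvable group $G$. Then $G$ has a
solvable normal subgroup $R$ such that $G/R$ is a finite almost simple group and the image
of $\mathcal A$ is a minimal covering of $G/R$.
\end{pro}
\begin{proof}
By \cite{Neumann} the members of $\mathcal A$ have finite index. Hence $G$ has a solvable
normal subgroup of finite index, and so a largest one, $R$. The subgroups $AR$ with
$A\in\mathcal A$ are solvable, and therefore proper. Since $\sigma(G)\le\sigma(G/R)$, they
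give a minimal covering of $G/R$. So we may assume that $G$ is finite and $R=1$.

Let $N$ be a minimal normal subgroup. If $G/N$ is not solvable, then the subgroups $AN$
form a minimal covering of $G$, so some element $g$ lies in exactly one of them, say
$A_1N$. Then $gN\subseteq A_1$, and $N\le A_1$, which is absurd. Thus $G/N$ is solvable,
and it follows that $N$ is the only minimal normal subgroup.

Write $N=S^k$ with $S$ simple, and suppose that $k\ge2$. By \cite[Theorem B]{DGHP} there
are primes $a\neq b$ dividing $|S|$ such that no solvable subgroup of $S$ has order
divisible by $ab$. Fix $u,v\in S$ of orders $a$ and $b$, and consider the $2^k-2$
non-constant tuples in $\{u,v\}^k$. No two of them lie in the same member. If a member $A$
contains one of them, then $A$ is intransitive on the $k$ factors, for otherwise the
projections of $A\cap N$ would be isomorphic and would have order divisible by $ab$. But
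every intransitive subgroup lies in one of $2^{k-1}-1$ proper subgroups, the stabilizers of
sets of factors. Since $2^k-2>2^{k-1}-1$, this contradicts \eqref{one}.
\end{proof}

Theorem \ref{general} follows from Theorem \ref{main} and Proposition \ref{reduction}, since
a solvable minimal covering of $G/R$ lifts to one of $G$ when $R$ is solvable and
$\sigma(G/R)=\sigma(G)$.

From now on $G$ is a finite almost simple group with socle $S$, and $\omega$ is the number
of primes dividing $|G/S|$. For $A\le G$ we put $A_0=A\cap S$. We say that $G$ is
\emph{excluded} if it has no solvable minimal covering.

\begin{lem}\label{coset}
If $G/S$ is not cyclic, then $G$ is excluded. If $G/S$ is cyclic, and a coset of $S$ that
generates $G/S$ is covered by $k$ proper subgroups, then $\sigma(G)\le k+\omega$.
\end{lem}
\begin{proof}
If $G/S$ is not cyclic, then $\sigma(G)\le\sigma(G/S)<|\Out(S)|$. Some member of a minimal
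covering has index less than $\sigma(G)$. If this member is solvable, then $S$ has a proper
subgroup of index less than $|\Out(S)|$, and it is well known that no simple group has
one. (We need this only for $P\Omega^+(8,2)$ and the groups of Lie rank one, where it is clear.)
For the second statement, the $k$ subgroups cover every coset that generates $G/S$, and the
other cosets lie in the $\omega$ maximal subgroups containing $S$.
\end{proof}

For $x\in G$ and $L\le G$, let $\rho(x,L)$ be the maximum, over all solvable $A\le G$, of
the proportion of elements $l\in L$ with $x^l\in A$.

\begin{lem}\label{average}
Suppose that $G$ has a solvable minimal covering, and let $x\in G$.
\begin{enumerate}
\item[(a)] If $L_j\le M_j<G$ for $1\le j\le k$, and every solvable subgroup containing $x$
lies in some $M_j$, then $\sum_{j=1}^k\rho(x,L_j)\ge1$.
\item[(b)] If every solvable subgroup containing $x$ lies in $M<G$, then
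$\langle x^M\rangle$ is solvable.
\item[(c)] If $x$ lies in a unique maximal solvable subgroup $B$, then every conjugate of $B$
is a member of the covering, and $B$ is maximal in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_j$ be the set of $g\in G$ such that $x^g$ lies in a member contained in $M_j^g$. By
hypothesis $G$ is the union of the sets $E_j$. As $g$ runs through a coset of the form
$L_jg_0$, the subgroup $M_j^g$ does not change, and by \eqref{one} it contains at most one
member. So $E_j$ contains a proportion at most $\rho(x,L_j)$ of that coset. This proves (a),
and (b) is the case $k=1$, $L_1=M$. The first claim in (c) is clear. If $B<M<G$, then $B$ is
not normal in $M$, so $M$ contains two members, contrary to \eqref{one}.
\end{proof}

We first dispose of the alternating groups and of the groups for which we use \cite{Atlas}.

\begin{pro}\label{alt}
The groups $A_n$ and $S_n$ with $n\ge6$ are excluded.
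\end{pro}
\begin{proof}
Let $r=5$ if $n\le7$, and otherwise let $r$ be a prime with $n/2<r\le n-3$. Choose
$x\in A_n$ with one cycle of length $r$ and at most two other cycles, counting fixed points.
A power of $x$ is an $r$-cycle, so a transitive subgroup containing $x$ is primitive, and
it is not solvable (by Jordan's theorem if $n\ge8$). Thus every solvable subgroup
containing $x$ stabilizes a proper non-empty union of cycles of $x$. There are at most three
such stabilizers, and they contain the alternating group $L$ on the long cycle. A solvable
subgroup of $L$ contains at most one of its $(r-2)!$ subgroups of order $r$. Hence
$\rho(x,L)\le1/6$, and Lemma \ref{average}(a) applies.
\end{proof}

\begin{pro}\label{sporadic}
If $S$ is sporadic, or is one of $PSU(3,3)$, $PSU(5,2)$, $G_2(3)$, $\tw3D_4(2)$ and
$\tw2F_4(2)'$, then $G$ is excluded.
\end{pro}
\begin{proof}
All the data below come from the character tables and the lists of maximal subgroups in
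\cite{Atlas}, \cite{Wilson} and \cite{DLP}. For each group in Table A we give the order of an element
$x\in S$ and a maximal subgroup $M$ of $S$ containing it. The $S$-class of $M$ is invariant
under $\Aut(S)$, the group $\langle x^M\rangle$ is not solvable, and
\begin{enumerate}
\item[($*$)] $M$ is the only conjugate of $M$ containing $x$, and it contains every
solvable subgroup of $S$ that contains $x$.
\end{enumerate}

\begin{center}
Table A\\[2pt]
\small
\begin{tabular}{|l|c|l||l|c|l|}
\hline
$S$ & $|x|$ & $M$ & $S$ & $|x|$ & $M$\\ \hline
$M_{11},M_{12},M_{22}$ & 11 & $PSL(2,11)$ & $Ru$ & 29 & $PSL(2,29)$\\
$M_{24},Co_2,Co_3$ & 23 & $M_{23}$ & $O'N$ & 11 & $J_1$\\
$J_2$ & 7 & $PGL(2,7)$ & $HN$ & 19 & $PSU(3,8){:}3$\\
$J_3$ & 17 & $PSL(2,17)$ & $Th$ & 19 & $PGL(2,19)$\\
$HS$ & 11 & $M_{22}$ & $PSU(3,3)$ & 7 & $PSL(2,7)$\\
$McL$ & 11 & $M_{11}$ & $PSU(5,2)$ & 11 & $PSL(2,11)$\\
$Suz$ & 13 & $G_2(4)$ & $G_2(3)$ & 13 & $PSL(2,13)$\\
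$He$ & 17 & $PSp(4,4){:}2$ & & & \\ \hline
$Co_1,Fi_{24}'$ & 23 & $2^{11}.M_{24}$ & $M_{23}$ & 15 & $2^4{:}(3\times A_5){:}2$\\
$Fi_{23}$ & 23 & $2^{11}.M_{23}$ & & & \\ \hline
$J_4$ & 35 & $2^{3+12}.(S_5\times PSL(3,2))$ & $\mathbb B$ & 46 & $2^{1+22}.Co_2$\\
$Fi_{22}$ & 22 & $2.PSU(6,2)$ & $\mathbb M$ & 47 & $2.\mathbb B$\\
$Ly$ & 28 & $2.A_{11}$ & & & \\ \hline
\end{tabular}
\end{center}

In the first block, $\langle x\rangle$ is a Sylow subgroup, every solvable subgroup containing
it normalizes it, and $N_S(\langle x\rangle)\le M$. In the second block again
$N_S(\langle x\rangle)\le M$, and a solvable subgroup that contains $x$ without normalizing
$\langle x\rangle$ lies in $O_2(M)N_S(\langle x\rangle)$. In the third block $M$ is the only
maximal subgroup containing $x$. This gives ($*$).

If $A\le G$ is solvable and contains $x$, then $x\in A_0\le M^a$ for all $a\in A$. So
$A\le N_G(M)$, and Lemma \ref{average}(b) excludes $G$. In the remaining cases, suppose that
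$G$ has a solvable minimal covering.

Let $S=J_1$. Applying Lemma \ref{average}(c) to elements of orders $11$ and $15$, we see that
the $1596$ subgroups $11{:}10$ and all the normalizers $D_6\times D_{10}$ of subgroups of
order $5$ are members. An element of $11{:}10$ has order $11$ or normalizes a subgroup of
order $5$. So the $1596$ members can be exchanged for the $266$ subgroups $PSL(2,11)$.

Let $S=\tw3D_4(2)$ or $\tw2F_4(2)'$. An element $x$ of order $13$ lies in a unique maximal
solvable subgroup of $G$, namely $B=N_G(\langle x\rangle)$. If $G\ne S$, then $B=13{:}12$,
and there are more than $200000$ conjugates of $B$, all members. Every element of
$B\setminus S$ centralizes an involution, so it normalizes a maximal parabolic subgroup.
There are fewer than $5000$ of these, so the conjugates of $B$ can be exchanged for $S$ and
their normalizers. If $G=\tw2F_4(2)'$, then $B=13{:}6<PSL(3,3){:}2$, contrary to
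Lemma \ref{average}(c).

Finally let $G=\tw3D_4(2)$. One sixth of its elements have order $18$. A solvable subgroup
containing one of them lies in $2^{1+8}{:}PSL(2,8)$, $S_3\times PSL(2,8)$ or
$3^{1+2}{:}2S_4$, so it is a $\{2,3\}$-group of order at most $2^9\cdot18$. Hence at least
$|G|/(6\cdot2^9\cdot18)=3822$ members are $\{2,3\}$-groups. Every $\{2,3\}$-element of $G$
centralizes an involution, so these members can be exchanged for the $819+2457$ maximal
parabolic subgroups.
\end{proof}

Now let $S$ be of Lie type. Let $x\in S$ have order $h$, a power of an odd prime $r\neq p$,
and let $Z$ be the subgroup of order $r$ of $\langle x\rangle$. We call $x$ \emph{good} if the
Sylow $r$-subgroups of $S$ are cyclic and, for every prime $s\ne p,r$, every $s$-subgroup of
$S$ normalized by $x$ is centralized by $Z$. Part (a) of the next lemma is a standard
argument of Hall--Higman type.

\begin{lem}\label{good}
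Assume that the Sylow $r$-subgroups of $S$ are cyclic.
\begin{enumerate}
\item[(a)] The element $x$ is good if $S=H/Z(H)$ for a finite group
$H\le GL(d,\overline{\F}_p)$ with $r\nmid|Z(H)|$ and $d<h-h/r$. It is also good if no prime
power $s^j>1$ dividing $|S|$, with $s\neq p$, is congruent to $1$ modulo $r$.
\item[(b)] If $x$ is good, then a solvable subgroup $A\le G$ containing $x$ normalizes either
$Z$ or a proper parabolic subgroup of $S$ that contains $A_0$.
\item[(c)] Let $x$ be good and $x\in L<S$. Suppose that $N_G(Z)\le N_G(L)$ and that $x$
normalizes no non-trivial $p$-subgroup of $L$. Let $y\in C_S(L)$ have order prime to $r$.
Suppose that $xy$ lies in exactly $k$ proper parabolic subgroups of $S$, and that all of them
contain $L$. If $t=|L:N_L(Z)|>k+1$, then $G$ is excluded.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that $x$ is not good. By \cite[Theorem 5.3.8]{Gor}, $x$ normalizes a special
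$s$-subgroup $E$ and acts irreducibly on $E/\Phi(E)$, with $Z$ non-trivial on $E/\Phi(E)$ and
trivial on $\Phi(E)$. Thus $\langle x\rangle$ acts fixed-point-freely on $E/\Phi(E)$, and the
second criterion follows. For the first, make the same construction in $H$, and let $\chi$ be
a non-trivial irreducible constituent of the given representation restricted to $E$. If
$\chi$ is linear, it has $h$ conjugates under $\langle x\rangle$, so $d\ge h$. Otherwise
$\chi(1)=s^a$, where $s^{2a}=|E:Z(\chi)|$. The central character of $\chi$ has $c\le h/r$
conjugates, and its stabilizer, of order $h/c$, acts fixed-point-freely on $E/Z(\chi)$. The
odd prime power $h/c$ therefore divides $s^a+1$ or $s^a-1$, and $d\ge cs^a\ge h-h/r$.

(b) If $O_p(A_0)\neq1$, apply the Borel--Tits theorem (\cite[Section 3.1]{GLS3}). Otherwise
$Z$ centralizes the Fitting subgroup of $A_0$, so it lies in it. As the Sylow $r$-subgroups are
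cyclic, $Z$ is characteristic in $A_0$.

(c) Since $x$ is a power of $xy$, every solvable subgroup containing $xy$ lies in $N_G(L)$ or
normalizes one of the $k$ parabolic subgroups. By the argument for (b), a solvable subgroup of
$L$ that contains a conjugate of $x$ has just one subgroup of order $r$. Hence
$\rho(xy,L)\le1/t$, and Lemma \ref{average}(a) applies.
\end{proof}

For the classical groups we use Feit's theorem \cite[Theorem A]{Feit}. If $e\ge3$, then
$\Phi_e^*(q)$ has a divisor $h$, a power of a prime $r$, with $h-h/r\ge2e$, unless
\begin{equation}\label{feit}
(q,e)\in\{(2,4),(2,6),(2,10),(2,12),(2,18),(3,4),(3,6),(5,6)\}.
\end{equation}

\begin{pro}\label{classical}
Let $S$ be a classical group whose natural module $V$ has dimension at least $4$: that is,
$PSL(n,q)$ or $PSU(n,q)$ with $n\ge4$, $PSp(2n,q)$ with $n\ge2$ and $(n,q)\ne(2,2)$, or an
orthogonal group of dimension at least $7$. If $S=PSp(4,2^f)$, assume that $G$ contains no
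graph-field automorphism. Then $G$ is excluded.
\end{pro}
\begin{proof}
We apply Lemma \ref{good}(c), describing subgroups and elements by their action on $V$. Unless
we say otherwise, $y=1$. In every case $L$ is quasisimple, so $t\ge5$, and $x$ is irreducible
on the natural module of $L$, so it normalizes no non-trivial $p$-subgroup of $L$. The order
formulae show that the Sylow $r$-subgroups of $S$ are cyclic. The group $L$ is determined by
the $Z$-module $V$, so $N_G(Z)\le N_G(L)$; triality is discussed at the end.

\medskip\noindent
a) \emph{The generic choices.} Take $L$ and $e$ from Table B, and let $x\in L$ have the order
$h$ given by Feit's theorem. In the rows with a subspace $W$, we have $W=[V,Z]$, and $L$ acts
trivially on the complement $W'=C_V(Z)$. In the other two rows $\F_q[Z]$ is a field of order
$q^{2n}$, and $L$ is the derived group of the centralizer of its subfield of order $q^n$ or
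$q^2$, respectively.

\begin{center}
Table B\\[2pt]
\small
\begin{tabular}{|l|l|c|c|}
\hline
$S$ & $L$ & $e$ & $k$\\ \hline
$PSL(n,q)$ & $SL(W)$, $\dim W=n-1$ & $n-1$ & 2\\
$PSU(n,q)$, $n$ even & $SU(W)$, $\dim W=n-1$ & $2n-2$ & 0\\
$PSU(n,q)$, $n$ odd & $SU(W)$, $\dim W=n-2$ & $2n-4$ & $q+1$\\
$\Omega(2n+1,q)$, $q$ odd & $\Omega^-(W)$, $\dim W=2n$ & $2n$ & 0\\
$P\Omega^+(2n,q)$ & $\Omega^-(W)$, $\dim W=2n-2$ & $2n-2$ & 0\\
$PSp(2n,q)$ & $Sp(2,q^n)$ & $2n$ & 0\\
$P\Omega^-(2n,q)$ & $SU(n,q)$ ($n$ odd), $\Omega^-(n,q^2)$ ($n$ even) & $2n$ & 0\\ \hline
\end{tabular}
\end{center}

Since $2e>\dim V$, the element $x$ is good. For unitary groups $e\geq \dim V+1$, so any prime
divisor of $\Phi_e^*(q)$ will do for $h$, and one exists unless $(q,e)=(2,6)$. The values of $k$
are found by listing the $x$-invariant subspaces, which must be totally singular when there is a
form. In the third row $t>q+2$, because a proper subgroup of $L$ has index at least $q^3+1$, or
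at least $50$ if $q=5$. It remains to treat the groups that arise from \eqref{feit}. Among them,
$PSU(5,2)$ is excluded by Proposition \ref{sporadic}.

\medskip\noindent
b) \emph{Linear groups.} Here $n-1$ is even. Take $\dim W=e=n-2$, which is odd and so is not in
\eqref{feit}, and let $y\in SL(W')$ be irreducible. Then $x$ is good and $k=2$.

\medskip\noindent
c) \emph{The groups $P\Omega^-(10,2)$ and $P\Omega^-(18,2)$.} Take $L=\Omega^-(W)$ with $W$ of
codimension $2$, and $h=17$ or $257$, respectively. Then $x$ is good and $k=2$.

\medskip\noindent
d) \emph{The other groups.} Write $V=(E\oplus F)\perp W'$, with $E$ and $F$ totally singular of
dimension $a$ and $\dim W'\le2$. Let $L=SL(E)$, and take $a$ and $h$ as follows.
\begin{center}
\small
\begin{tabular}{|l|c|c|}
\hline
$S$ & $a$ & $h$\\ \hline
$PSp(6,q)$, $\Omega(7,q)$, $P\Omega^+(8,q)$, for $q=3,5$ & 3 & $13,\ 31$\\
$PSp(10,2)$, $PSp(12,2)$, $P\Omega^{\pm}(12,2)$ & 5 & 31\\
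$P\Omega^+(14,2)$ & 7 & 127\\
$PSp(18,2)$, $P\Omega^+(20,2)$ & 9 & 73\\ \hline
$PSp(6,2)$, $P\Omega^+(8,2)$ & 3 & 7\\
$PSU(4,2)\cong PSp(4,3)$, with $L=SL(2,4)$ & 2 & 5\\ \hline
\end{tabular}
\end{center}
The $Z$-modules $E$ and $F$ are irreducible and not isomorphic. So an $x$-invariant totally
singular subspace is the sum of $0$, $E$ or $F$ with $0$ or a singular point of $W'$, and it is
fixed by $L$. In the first four rows $x$ is good because $\dim V<h-1$. There $W'$ has at most
three singular points, so $k\le23$, while $t\ge144$.

For $PSp(6,2)$ and $P\Omega^+(8,2)$ the second criterion of Lemma \ref{good}(a) shows that $x$ is
good. In $PSU(4,2)$, of order $2^6\cdot3^4\cdot5$, it is good because a Sylow $3$-subgroup is not
elementary abelian. For $PSp(6,2)$ and $PSU(4,2)$ we have $k=2$.

For $P\Omega^+(8,2)$ we have $t=8$, so by the proof of Lemma \ref{good}(c) it suffices to place the
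normalizers of the parabolic subgroups containing $x$ inside six proper subgroups. By
Lemma \ref{coset} we may assume that $|G:S|\le3$. If $G=S$, take the six maximal parabolic
subgroups containing $x$. If $|G:S|=2$, we may assume that $G=O^+(8,2)$, and we take $S$ and the
stabilizers of $E$, of $F$ and of the two singular points of $W'$. If $|G:S|=3$, take $S$ alone,
since a parabolic subgroup of a type invariant under triality has order prime to $7$.

\medskip
Finally, let $S=P\Omega^+(8,q)$, where $G$ need not act on $V$. In the algebraic group, the
connected centralizer of $Z$ is a maximal torus, of type $(q^2-q+1)(q+1)^2$ in a) and of type
$(q^2+q+1)(q-1)^2$ in d). Every automorphism normalizing $Z$ preserves its subtorus of type
$(q\pm1)^2$, and hence the subgroup of type $A_2$ that centralizes this subtorus. In d) this
subgroup gives our $L=SL(3,q)$. In a) it gives $SU(3,q)$, which we use in place of $\Omega^-(W)$.
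\end{proof}

Dimension three needs two facts from linear algebra.

\begin{lem}\label{plane}
\begin{enumerate}
\item[(a)] Let $x\in SL(3,\overline{\F}_p)$ be semisimple, of order at least $5$ modulo scalars, and
suppose that its three eigenvalues have distinct squares. A finite solvable subgroup containing $x$
fixes a point or a line, or stabilizes the triangle of eigenspaces of $x$.
\item[(b)] Let $g$ be an invertible semilinear map of a vector space over a finite field, whose field
automorphism has order $m$ and fixed field $K$. The characteristic polynomial of $g^m$ has
coefficients in $K$. If it has a root in $K$, then $g$ fixes a point.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $x$ stabilizes a triangle, then it fixes each vertex, since otherwise $x^3$ would be scalar or
$x^2$ would have a repeated eigenvalue. A primitive solvable subgroup lies, modulo scalars, in the
Hessian group $3^2{:}SL(2,3)$. The elements of that group of order at least $5$ have eigenvalues
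proportional to $1,\zeta,-\zeta$ with $\zeta^3=1$, so $x$ is not among them.

(b) The first claim holds because $g$ commutes with $g^m$. An eigenspace for an eigenvalue in $K$ is
$g$-invariant. The norm map onto $K$ is surjective, so after rescaling $g$ we have $g^m=1$ on this
eigenspace, and Hilbert's Theorem 90 provides a fixed vector.
\end{proof}

\begin{pro}\label{three}
If $S$ is $PSL(3,q)$ or $PSU(3,q)$ with $q\ge3$, then $G$ is excluded unless $G=PSL(3,3)$.
\end{pro}
\begin{proof}
Suppose that $G$ has a solvable minimal covering.

\medskip\noindent
a) Let $S=PSL(3,q)$, and let $x\in S$ have eigenvalues $\lambda,\lambda^q,\lambda^{-q-1}$, where
$\lambda$ generates $\F_{q^2}^*$. Then $x$ fixes exactly one point $P$ and one line $\ell$ of the
plane over $\F_q$. If $A\ni x$ is solvable, then $A_0$ fixes $P$ or $\ell$, by Lemma \ref{plane}(a).
So $A$ stabilizes $P$, $\ell$ or the pair $\{P,\ell\}$. These three stabilizers contain
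$L=SL(2,q)$, and $x$ induces on $\ell$ a generator of a non-split torus. If $q\ge4$, then
$\rho(x,L)\le 2/(q(q-1))\le1/6$, contrary to Lemma \ref{average}(a).

Let $q=3$ and $G=S.2$. By Lemma \ref{average}(c), the $144$ subgroups $13{:}6$ are members. There
are $117$ pairs $\{P,\ell\}$. The stabilizers of $P$ and $\ell$ lie in $S$, which contains at most
one member, and that member accounts for at most $9$ pairs. Each of the other pairs needs its own
member, so $\sigma(G)\ge144+108$. On the other hand, the square of a duality $g$ has a matrix of the
form $C^{-T}C$. This has the eigenvalue $1$, because $\det(C-C^T)=0$. So $g$ interchanges a point
and a line. There are $13^2$ such pairs, and $\sigma(G)\le170$, a contradiction.

\medskip\noindent
b) Let $S=PSU(3,q)$. By Proposition \ref{sporadic} we may assume that $q\ge4$. Let
$$n_1=\tfrac16q^3(q-1)(q^2-q+1)\quad\text{and}\quad n_2=\tfrac13q^3(q+1)(q^2-1)$$
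be the numbers of orthogonal frames and of Singer subgroups. An element whose order is a prime divisor
of $\Phi_6^*(q)$ is good and lies in no proper parabolic subgroup. So the $n_2$ Singer normalizers are members.

Consider the $3n_1$ subgroups generated by an element $x=\mathrm{diag}(\lambda,1,\lambda^{-1})$, where
$\lambda$ has order $q+1$ and the basis is orthonormal. None lies in a Singer normalizer. We claim that
a solvable subgroup $A$ contains at most four of them. If $x\in A$ and $A_0$ stabilizes the frame of
$x$, then all those in $A$ are diagonal, and there are three. Otherwise, by Lemma \ref{plane}(a), $A_0$
fixes a point $P$ of the frame. It induces on $P^\perp$ a solvable subgroup of $PGU(2,q)\cong PGL(2,q)$,
in which the image of $x$ has order $q+1$ or $(q+1)/2$ and lies in a non-split torus that is not
normalized. This subgroup must be $A_4$ or $S_4$. Each of our subgroups in $A$ then has $P$ as its
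$1$-eigenspace and is determined by its image, which has order $(q+1)/2\in\{3,4\}$. The claim follows,
and $\sigma(G)\ge n_2+3n_1/4$.

By Lemma \ref{coset}, $G/S$ is cyclic. The elements $g$ of a generating coset are semilinear with a
common field automorphism, of order $m$ say. If $g$ fixes no point, the characteristic polynomial of
$g^m$ is irreducible over $K$. If $3\nmid m$, then $g^m$ is irreducible and $g$ normalizes a Singer
subgroup. If $3\mid m$, then $g$ permutes cyclically the three eigenspaces of the similarity $g^m$. One
of these is non-isotropic and orthogonal to the others, so they form a frame. Since $n_1<n_2$, in both cases
$$\sigma(G)\le \omega+(q^4+q^2+1)+n_2.$$
But $3n_1/4>\omega+q^4+q^2+1$ for $q\ge4$; when $q=4$ this reads $312>\omega+273$.
\end{proof}

\begin{pro}\label{exceptional}
Let $S$ be $PSp(4,2^f)$ with $f\geq2$, or an exceptional group of Lie type of Lie rank at least two.
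Then $G$ is excluded.
\end{pro}
\begin{proof}
Suppose that $G$ has a solvable minimal covering. We may leave aside the groups in Propositions
\ref{sporadic} and \ref{classical}.

\medskip\noindent
a) Let $S$ be $PSp(4,q)$ with $q=2^f$, or $G_2(q)$ with $q=3^f$, where $f\ge2$, and suppose that $G$
contains a graph-field automorphism. Let $G^*$ be the subgroup of index two of $G$ that preserves the two
classes of maximal parabolic subgroups, and let $x\in S$ have order $q^2-1$. By Lemma \ref{average}(b)
there is a solvable $A\ni x$ with $A\not\le G^*$. We use the lists of maximal subgroups of $AS$ in
\cite[Table 8.14]{BHR} and \cite{KlG2}. They show that $A_0$ lies in a Borel subgroup, in a subfield
subgroup, in $\tw2B_2(q)$ or $\tw2G_2(q)$, in the normalizer of a torus of order $(q\pm1)^2$, $q^2+1$ or
$q^2\pm q+1$, or else that $S=G_2(q)$ and $A$ centralizes an involution of $S$. Only in the last case is there an
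element of order $q^2-1$. Then $A_0\le (SL(2,q)\circ SL(2,q)).2$, and $A$ interchanges the two factors. So
the two projections of $A_0$ to $PGL(2,q)$ are isomorphic. The projections of $x$ have orders $q-1$ and
$q+1$, and no solvable subgroup of $PGL(2,q)$ has elements of both orders when $q\ge9$.

\medskip\noindent
b) Let $S$ be one of the groups in Table C, and not as in a). The integer $d$ bounds the dimension of a
faithful module for the universal version of $S$.
\begin{center}
Table C\\[2pt]
\small
\begin{tabular}{|c|cccccc|}
\hline
$S$ & $G_2(q)$ & $F_4(q)$ & $E_6(q)$ & $\tw2E_6(q)$ & $E_7(q)$ & $E_8(q)$\\ \hline
$e$ & 3 or 6 & 8 & 9 & 18 & 14 & 24\\
$d$ & 7 & 26 & 27 & 27 & 56 & 248\\
$c$ & 7 & 17 & 19 & 19 & $29\cdot43$ & $73\cdot97\cdot193\cdot241$\\ \hline
\end{tabular}
\end{center}
For $r\mid\Phi_e^*(q)$ the Sylow $r$-subgroups are cyclic, and no proper parabolic subgroup has order divisible
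by $r$. As $r\equiv1\pmod e$, the number $\Phi_e^*(q)$ has a prime power divisor $h$ with $h-h/r>d$ unless it
divides $c$. For $G_2(q)$ the two numbers $\Phi_e^*(q)$ are coprime and greater than $1$, so one of them does
not divide $7$. For the other groups $\Phi_e^*(q)\le c$ forces $q\le11$, and evaluation shows that $\Phi_e^*(q)$
divides $c$ only for $F_4(2)$, $\tw2E_6(2)$, $E_7(2)$ and $E_8(2)$. In these four groups the second criterion
of Lemma \ref{good}(a) holds, with $r=17$, $19$, $43$ and $241$ respectively.

So there is always a good element $x$, and $N_G(Z)$ contains every solvable subgroup containing $x$. Since $Z$
centralizes no element of order $p$, its connected centralizer in the algebraic group is a maximal torus.
Hence $N_G(Z)$ is solvable and normalizes this torus, and it is maximal in $G$ by Lemma \ref{average}(c). The
maximal subgroups that normalize a maximal torus are listed in \cite[Table 5.2]{LSS}, and none of our tori occurs there.

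\medskip\noindent
c) Let $S$ be $\tw3D_4(q)$ with $q\ge3$, or $\tw2F_4(q)$ with $q\ge8$. Put $u=q+\sqrt{2q}+1$ in the second case.
Let $x$ generate a cyclic maximal torus, of order $(q^3+1)(q-1)$ or $u(q-1)$ respectively. Then $x$ is regular,
and it lies in exactly two proper parabolic subgroups $P$ and $P^-$. Their common Levi factor contains
$L=SL(2,q^3)$ or $L=\tw2B_2(q)$. Let $Y\le\langle x\rangle$ have order a prime divisor $r$ of $\Phi_6^*(q)$ in
the first case, and order $u$ in the second. We claim that a solvable subgroup $A\ni x$ normalizes $P$, $P^-$
or $Y$. By the Borel--Tits theorem we may assume that $O_p(A_0)=1$.

For $\tw3D_4(q)$, the list in \cite{KlD4} shows that a maximal subgroup containing $x$ is $P$ or $P^-$, or has
type $SL(2,q^3)\circ SL(2,q)$ or $(q^2-q+1)\circ SU(3,q)$. Indeed, the other maximal subgroups of order
divisible by $r$ are $G_2(q)$, $PGU(3,q)$, $(q^2-q+1)^2.SL(2,3)$ and subfield subgroups, and they have no element
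of order $|x|$. If $A_0$ lies in $P$ or $P^-$, it embeds in the Levi factor. In this case, and in the case
$SL(2,q^3)\circ SL(2,q)$, Dickson's theorem shows that $Y$ is the only subgroup of order $r$ in $A_0$. In the last
case, the subgroup of order $r$ generated by a power of any element of order $|x|$ lies in the cyclic normal
subgroup of order $q^2-q+1$. Applying this to the conjugates $x^a$, $a\in A$, we again find that $A$ normalizes $Y$.

For $\tw2F_4(q)$, the list in \cite{Malle} shows that a maximal subgroup containing $x$ is $P$ or $P^-$, or is
$\tw2B_2(q)\wr2$. (The subgroups $PGU(3,q){:}2$, omitted there, have order prime to $u$.) A solvable subgroup
of $\tw2B_2(q)$ containing an element of order $u$ lies in $u{:}4$, and one containing an element of order $q-1$
has order prime to $u$. Hence $A_0$ cannot interchange the two factors of the wreath product, and in each case $Y$
is the only subgroup of order $u$ in $A_0$. This proves the claim.

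A solvable subgroup of $L$ contains at most one $L$-conjugate of $Y$, so $\rho(x,L)<1/100$. Also, $C_S(Y)$ contains
a subgroup $L_1$, isomorphic to $SU(3,q)$ or $\tw2B_2(q)$, which $x$ normalizes but does not centralize. Thus $x$ is
not in the solvable radical of $L_1\langle x\rangle$, so four of its $L_1$-conjugates generate a non-solvable group
(\cite{FGG}, \cite{GGKP}). Averaging over the $L_1$-conjugates of this quadruple gives $\rho(x,L_1)\le3/4$. Since
$2/100+3/4<1$, we contradict Lemma \ref{average}(a).
\end{proof}

It remains to consider $PSL(2,q)$, $\tw2B_2(q)$ and $\tw2G_2(q)$. Let $\wS=PGL(2,q)$ in the first case, and $\wS=S$
otherwise. Let $m=|G:G\cap\wS|$ and $q=q_0^m$. Let $\varphi$ be the standard field automorphism of order $m$, whose
centralizer $\wS_0$ in $\wS$ is the corresponding group over $\F_{q_0}$. For $g\in\wS\varphi$ we always write $y=g^m$.
We need the following form of Shintani descent (see \cite{BG} and \cite{Harper}).

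\begin{pro}\label{shintani}
There is a bijection between the $\wS$-classes in $\wS\varphi$ and the classes of $\wS_0$. If $g$ corresponds to
$y_0$, then there is an isomorphism $C_{\wS}(g)\to C_{\wS_0}(y_0)$ that maps $y$ to $y_0$. In particular, $y=1$ only
when $g$ is conjugate to $\varphi$. If $\wS=PGL(2,q)$, then $y$ and $y_0$ lift to matrices with the same
characteristic polynomial, and $g\in S\varphi$ if and only if $y_0\in PSL(2,q_0)$.
\end{pro}

\begin{pro}\label{ree}
If $S=\tw2G_2(q)$ with $q\ge27$, then $G$ is excluded.
\end{pro}
\begin{proof}
We use the description of the subgroups of $S$ in \cite{KlG2}. Let $C_\pm$ and $C_1$ be cyclic subgroups of orders
$q\pm\sqrt{3q}+1$ and $(q+1)/4$. They have $n_\pm=|S|/(6|C_\pm|)$ and $n_1=|S|/(6(q+1))$ conjugates, and each of these
numbers exceeds $2q^4$. A generator of $C_\pm$ lies in only one maximal subgroup of $S$, namely $C_\pm{:}6$. An element of
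order $(q+1)/2$ that centralizes $C_1$ lies only in $N_S(C_1)$ and in subgroups $2\times PSL(2,q)$, so its solvable
overgroups normalize $C_1$. Hence a solvable covering has at least $n_++n_-+n_1$ members.

Let $g\in S\varphi$. If $y=1$ or $y$ has even order, then $g$ centralizes an involution of $S$. If $3$ divides $|y|$, then $g$
normalizes a Sylow $3$-subgroup of $S$. Otherwise $y$ lies in a unique conjugate of $C_+$, of $C_-$, of $C_1$ or of a cyclic subgroup of order
$(q-1)/2$, and $g$ normalizes it. In the last case $g$ centralizes the unique involution in $C_S(y)$.

Suppose that $3\nmid m$ and $y\in C_1$. Then $g$ acts on the four-group in $C_S(C_1)$ with order dividing $m$, and $m$ is odd,
so $g$ centralizes an involution. Suppose that $3\mid m$. Then the order of $q_0$ modulo a prime divisor of $|C_\pm|$ is
divisible by $9$, so this prime does not divide $|\wS_0|$, and $y$ cannot be a non-trivial element of $C_\pm$. By Lemma \ref{coset},
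$$\sigma(G)\le\omega+(q^3+1)+q^2(q^2-q+1)+\max(n_1,\,n_++n_-)<n_++n_-+n_1.\qedhere$$
\end{proof}

For the rest of the paper $S$ is $PSL(2,q)$ or $\tw2B_2(q)$, acting doubly transitively on $N+1$ \emph{points}, where $N=q$ or
$q^2$. In $\tw2B_2(q)$ the split tori are the two-point stabilizers, and the non-split tori are the cyclic subgroups of the two
orders $q\pm\sqrt{2q}+1$. In both families distinct tori meet trivially, and there are
$$n=N(N-1)/2$$
non-split tori. A solvable subgroup of $\tw2B_2(q)$ fixes a point or normalizes a torus (\cite{Suzuki}). We call the normalizer
in $G$ of a non-split torus a \emph{non-split normalizer}.

If $m$ is odd, split and non-split tori of $\wS_0$ lie in tori of $\wS$ of the same kind. In the Suzuki case the two classes of
non-split tori of $\wS_0$ lie in different classes of $\wS$. Indeed, if $q=2^f$ and $\alpha=(1+i)^{f/m}$, then the orders of these
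tori are $|\alpha\pm1|^2$ and $|\alpha^m\pm1|^2$. We record two facts about $g\in\wS\varphi$ for odd $m$.
\begin{enumerate}
\item[(I)] If $y\neq1$ lies in a non-split torus, then $g$ normalizes that torus. If $y$ is trivial or lies in a split torus, then $g$
fixes at least two points. If $y\ne1$ is unipotent, then $g$ fixes one point.
\item[(II)] If $y^2=1$, or if $S=\tw2B_2(q)$ and $y^4=1$, then $g$ normalizes a non-split torus.
\end{enumerate}
The first is clear. For the second, the $2'$-part of $g$ is conjugate to a generator of $\langle\varphi\rangle$, so we may assume that
$g\in\wS_0\times\langle\varphi\rangle$. The $2$-part of $g$ then normalizes a non-split torus of $\wS_0$, and $g$ normalizes the torus
of $\wS$ containing it.

\begin{pro}\label{positive}
The groups listed in Theorem \ref{main} have solvable minimal coverings. Those in {\rm(a)} and {\rm(b)} satisfy $\sigma(G)\le n+N+1$.
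\end{pro}
\begin{proof}
Let $G$ be as in (a) or (b). Apply (I) and (II) to each subgroup of $\langle\varphi\rangle$. They show that $G$ is covered by the $n$
non-split normalizers and the $N+1$ point stabilizers, and that one point stabilizer can be omitted if $p=2$. All these subgroups are
solvable. We show that the resulting covering is minimal, except for $PSL(2,5)$ and $PSL(2,7)$. These two groups and $PSL(3,3)$ have only
solvable proper subgroups, so they need no argument.

For $m=1$ minimality is proved in \cite{Lucido} for the Suzuki groups, in \cite{BFS} for $q\ne5,7,9$, and in \cite{Cohn} for
$PGL(2,5)\cong S_5$. It holds for $PGL(2,7)$ and $PGL(2,9)$ by the count in a) below, as their maximal subgroups other than $S$ are point
stabilizers and torus normalizers.

So let $m\ge3$, and let $\mathcal C$ be any covering of $G$ by maximal subgroups. A maximal subgroup not containing $S$ is a point
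stabilizer, the stabilizer of a pair of points, a non-split normalizer, or a \emph{subfield subgroup} $C_G(\psi)$, where $\psi\in\Aut(S)$
is conjugate to a field automorphism of prime order $k$ (\cite[Tables 8.1 and 8.16]{BHR}). We will give weights to some elements $g$ of a
coset that generates $G/S$. The weight of a subgroup is the total weight of its elements, so subgroups containing $S$ have weight $0$.

We first examine when such an element $g$ lies in $C_G(\psi)$. Suppose that $k\mid m$. We may take $\psi\in\wS\varphi^{m/k}$, so
$\psi=wg^{m/k}$ with $w\in C_{\wS}(g)$ and $w^k=y^{-1}$. For our elements $g$, the group $C_{\wS}(g)$ will be either cyclic with
$\langle y\rangle$ of index at most $2$, or an elementary abelian $p$-group with $y\neq1$. As $k$ is odd, there is at most one solution $w$.
So $g$ lies in at most one conjugate of $C_G(\psi)$. Moreover $k\ge3$, and $k\geq5$ in the Suzuki case, so the order formulae give
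$|G:C_G(\psi)|>N^2$. Averaging over the conjugates of $C_G(\psi)$, we obtain:
\begin{equation}\label{weight}
\parbox{0.82\textwidth}{if $k\mid m$, and the weights are $G$-invariant with total at most $N^2$, then $C_G(\psi)$ has weight less than $1$.}
\end{equation}
Suppose that $k\nmid m$. Then $y$ centralizes $g\psi$, whose image modulo $\wS$ has order $mk$. By Proposition \ref{shintani}, $|y|$ is the
order of an element of the corresponding group over the field of order $q_0^{1/k}$. If $y$ is semisimple, then $|y|\le q_0^{1/k}+1$ for
$PSL(2,q)$. For $\tw2B_2(q)$, where $q_0\ge32$, the order of $y$ is smaller than that of any torus of $\wS_0$.

\medskip\noindent
a) Assume that $\wS\le G$. Let $X$ and $Y$ be the sets of $g\in\wS\varphi$ for which $y_0$ generates a non-split or a split torus of $\wS_0$,
respectively. In both cases $|y|\ge3$. An element of $X$ lies in exactly one non-split normalizer, and stabilizes no point or pair of points.
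An element of $Y$ fixes exactly two points, stabilizes no other pair, and lies in no non-split normalizer. Every non-split torus and every pair
of points arises in this way.

Let $\Delta$ be the set of points whose stabilizers are not in $\mathcal C$, and let $\beta=|\Delta|$. In each non-split normalizer, spread weight
$1$ uniformly over the elements of $X$. For each pair of points of $\Delta$, spread weight $2/\beta$ uniformly over the elements of $Y$ that fix
both. The total weight is at least $n+\beta-1$.

The point stabilizers in $\mathcal C$ have weight $0$, and torus normalizers have weight at most $1$. If instead we gave weight $1$ to every pair of
points, the weights would not decrease, and they would be $G$-invariant with total $n+N(N+1)/2=N^2$. So by \eqref{weight} a subfield subgroup with
$k\mid m$ has weight less than $1$. A subfield subgroup with $k\nmid m$ misses $X$. It also misses $Y$, unless $S=PSL(2,q)$, $q_0=4$ and $k=2$. In that
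case $y$ has order $3$, which divides $2^m+1$, so $\psi$ interchanges the two fixed points of $y$. The pairs that arise are therefore disjoint, and the
weight is at most $(\beta/2)(2/\beta)=1$. We conclude that
$$|\mathcal C|\ge(N+1-\beta)+(n+\beta-1)=n+N.$$
Suppose that $p$ is odd and equality holds. Then $\beta\ge1$, and every member of $\mathcal C$ other than a point stabilizer has weight $1$, so it is a
torus normalizer. But then an element of order $p$ in $S$ that fixes a point of $\Delta$ is not covered. So $|\mathcal C|\ge n+N+1$ when $p$ is odd.

\medskip\noindent
b) Assume that $q$ is odd and $G=PSL(2,q)\langle\varphi\rangle$, so that $q_0\ge5$. Let $X$ and $U$ be the sets of $g\in S\varphi$ for which $y$ has order
$(q_0+1)/2$ or $p$, respectively. Spread weight $1$ over the elements of $X$ in each non-split normalizer, and weight $1$ over the elements of $U$ in each
point stabilizer. The total is $n+N+1\le N^2$. Point stabilizers and non-split normalizers have weight $1$, and stabilizers of pairs have weight $0$. By
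\eqref{weight}, subfield subgroups with $k\mid m$ have weight less than $1$.

A subfield subgroup $C_G(\psi)$ with $k\nmid m$ misses $X$, since $(q_0+1)/2>q_0^{1/k}+1$. An element of $U$ commutes with at most $|C_{\wS}(g)|=q_0$
elements of $\wS\psi$, and $|G:C_G(\psi)|\ge\sqrt q\,(q+1)/2$. So the weight of $C_G(\psi)$ is at most $2q_0/\sqrt q\le 2/\sqrt{q_0}<1$. Hence
$|\mathcal C|\ge n+N+1$.
\end{proof}

The next proposition completes the proof of Theorem \ref{main}.

\begin{pro}\label{negative}
If $S$ is $PSL(2,q)$ or $\tw2B_2(q)$, and $G$ is not listed in Theorem \ref{main}, then $G$ is excluded.
\end{pro}
\begin{proof}
Suppose that $G$ has a solvable minimal covering. Then $G/S$ is cyclic, and $G$ is not $A_6$ or $S_6$ by Proposition \ref{alt}. As $S_5\cong PGL(2,5)$ is
on the list, we have $m>1$ and $q\ge8$. For a non-split torus $T$, a generator of $T\cap S$ has order at least $5$, and $N_G(T)$ is the only maximal solvable
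subgroup containing it. So all $n$ non-split normalizers are members, and $\sigma(G)\ge n$.

\medskip\noindent
a) Let $S=PSL(2,q)$ with $m$ even. If $g\in\wS\varphi$ fixes no point, then by Lemma \ref{plane}(b) the characteristic polynomial of $y$ is irreducible
over $\F_{q_0}$. It splits over $\F_q$, and $g$ interchanges the two fixed points of $y$.

Assume first that $G=S\langle\varphi\rangle$, so that $q\ge16$, and let $g\in S\varphi$ fix no point. Then $y_0$ lies in $PSL(2,q_0)$, so it is a square in its
torus of $\wS_0$. Choose $w\in C_{\wS}(g)$ with $w^2=y^{-1}$. Then $g$ commutes with the involution $wg^{m/2}$, which is one of the $\sqrt q\,(q+1)$ conjugates
of $\varphi^{m/2}$. Hence $\sigma(G)\le\omega+(\sqrt q+1)(q+1)<n$, a contradiction.

Otherwise $q$ is odd, $G\cap\wS=S$, and $G/S$ is generated by the coset $(\wS\setminus S)\varphi$. Every pair of points is interchanged by an element $g$ of this
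coset with $|y|=q_0+1\geq4$. Let $A\ni g$ be solvable. If $A_0\cong S_4$, then $g$ acts on $A_0$ as an element $s\in A_0$ does, so $y=s^m$ is a square in $S_4$,
which is impossible. If $A_0$ fixes a point, then it fixes both fixed points of $y$, because $g$ normalizes $A_0$. So in all cases $A_0$ normalizes the torus
containing $y$, and so does $A$. Thus the $n+q$ stabilizers of pairs are members as well, and $\sigma(G)\ge2n+q$. But Lemma \ref{coset} gives
$\sigma(G)\le\omega+(q+1)+(n+q)$, which is smaller.

\medskip\noindent
b) Let $S=PSL(2,q)$ with $m$ odd, so that $q_0\le3$. A solvable subgroup containing an element of order $(q-1)/(2,q-1)\ge7$ stabilizes one of its two fixed points
or the pair of them. If $\beta$ point stabilizers are not members, then at least $\binom\beta2\geq\beta-1$ stabilizers of pairs are. So $\sigma(G)\ge n+q$.

If $\wS\le G$, then on a generating coset $y_0$ lies in $PGL(2,2)$ or in $PGL(2,3)\setminus PSL(2,3)$. So $y$ lies in a non-split torus or $y^2=1$. By (I) and (II),
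$\sigma(G)\le\omega+n$, a contradiction.

Otherwise $q_0=3$ and $G=S\langle\varphi\rangle$. As $q\equiv3\pmod4$, the non-split normalizers are the centralizers of the involutions of $S$. If $g\in S\varphi$
fixes no point, then $y$ is an involution, and as in (II) we may assume that $g\in PSL(2,3)\times\langle\varphi\rangle$. So $g$ centralizes three commuting involutions.
A dihedral subgroup of order $q-1$ of $S$ contains $(q-1)/2$ pairwise non-commuting involutions, and their centralizers are not needed to cover $S\varphi$. Hence
$\sigma(G)\le\omega+(q+1)+n-(q-1)/2<n+q$, a contradiction.

\medskip\noindent
c) Let $S=\tw2B_2(q)$. Each of the two classes of non-split tori has more than $q^4/16$ members. If $q_0=2$, then $\wS_0=5{:}4$. By (I) and the proof of (II), the
normalizers of one class cover $S\varphi$, so $\sigma(G)<n$.

In the remaining cases $q\ge512$, and $q$ is a cube. The group $\Aut(S)$ has fewer than $2q^{10/3}\leq q^4/32$ subgroups of order $3$, all generated by field
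automorphisms because $3\nmid|S|$. If $3\mid m$, then every element of $S\varphi$ has order divisible by $3$, so it centralizes one of them, and $\sigma(G)<n$.

Finally let $q_0=8$ and $g\in S\varphi$. If $|y|=13$, then $g$ lies in a non-split normalizer of one fixed class. If $|y|\neq5,13$, then $g$ fixes a point. Suppose
that $|y|=5$. Let $\varphi_1$ be the standard field automorphism of order $3m$, so that $\varphi_1^3=\varphi$, and choose $g_1\in S\varphi_1$ with $g_1^{3m}$ of order $5$.
Since $\tw2B_2(8)$ has one class of elements of order $5$, Proposition \ref{shintani} shows that $g$ is conjugate to $g_1^3$. So $g$ centralizes a subgroup of order $3$ of
$\Aut(S)$. Therefore $\sigma(G)\le\omega+(q^2+1)+q^4/32+(n-q^4/16)<n$.
\end{proof}

\section{Proof of Theorem \ref{super}}

By Proposition \ref{reduction} it is enough to consider the groups $G$ of Theorem \ref{main}. We regard $A_5$ as $PSL(2,4)$ and $S_5$ as $PGL(2,5)$.

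The group $PSL(3,3)$ is covered by $144$ Singer normalizers and $13$ point stabilizers. It has $351$ cyclic subgroups of order $8$. A supersolvable subgroup
containing one of them lies in $3^2{:}GL(2,3)$, meets the subgroup $3^2$ trivially, and so is a $2$-group of order at most $16$ with no other cyclic subgroup of order $8$. So no
minimal covering is supersolvable. The same holds for $PSL(2,7)$, which has covering number $15$ (\cite{BFS}) and has $21$ cyclic subgroups of order $4$, no two in a common
supersolvable subgroup.

In the other groups $\sigma(G)\le N(N+1)/2+1$, by Proposition \ref{positive}. Suppose that $q$ is not a prime. Let $D$ be the intersection of $S$ with a split torus. Then
$|D|\ge3$, and the $D$-composition factors of the unipotent radical of a point stabilizer containing $D$ are not cyclic. So a supersolvable subgroup of $S$ that contains $D$ is
cyclic or dihedral. It contains no other conjugate of $D$, and no subgroup $T\cap S$ with $T$ a non-split torus. A supersolvable covering therefore needs $N(N+1)/2$ members for the
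conjugates of $D$, and at least two more for the non-split tori. Hence it is not minimal.

This leaves $PSL(2,p)$ with $p\ge11$ and $PGL(2,p)$ with $p\ge5$. The minimal covering in Proposition \ref{positive} consists of dihedral groups and subgroups of $p{:}(p-1)$, so its
members are metacyclic. Let $D$ now be the intersection of $G$ with a split torus, so that $|D|\ge4$. A nilpotent subgroup containing $D$ is cyclic or dihedral, and the count just
made shows that no nilpotent covering is minimal. \qed

\end{document}
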